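# The Geometry of Hida Families: Λ-adic Families Without Ordinarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Zariski-dense set of classical specializations does not force a Λ-adic family of Hecke eigensystems to be ordinary. Let $f$ be a non-CM newform on $\Gamma_0(N)$ with rational coefficients, and let $p\ge5$ be a prime with $p\nmid N$ and $a_p(f)\neq0$. We construct uncountably many irreducible Zariski-closed curves through $f$, in the spectrum of the self-dual $p$-adic Hecke algebra, each containing infinitely many non-ordinary newforms of level dividing $N$. When the Hecke algebra is formally smooth, such a curve can be drawn through any finite set of points, or with any prescribed irreducible reduction modulo $p$.

## 1. Introduction

### 1.1. Motivation

Hida [H] placed every $p$-ordinary eigenform in a family over a finite extension of $\Lambda=\mathbf Z_p[\![T]\!]$. Mazur–Wiles [MW], Ohta [O] and Cais [Ca] developed the $p$-adic Hodge theory of the resulting Galois representations. In particular, Cais recovers the local representation at $p$ from the Dieudonné crystals of a tower of $p$-divisible groups. All of this work uses ordinarity in an essential way, and it is natural to ask whether that restriction belongs to the methods or to the families.

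Some evidence suggests that it belongs to the families. Coleman's families of positive slope [C2] are constructed over small discs. Hattori and Newton [HN] proved that a component of the eigencurve which has finite degree over weight space is finite over it. Coleman and Mazur [CM] had asked whether a non-ordinary component can have finite degree at all. For formal tori, a Zariski-dense set of torsion points forces a closed subscheme to be a finite union of torsion translates of subtori [Se].

One might therefore hope for a statement of André–Oort type: that a closed curve in a Galois deformation space containing infinitely many classical points is a Hida family or a CM family, or at least belongs to some countable list. We prove that no such statement holds when the weight is allowed to vary.

### 1.2. Results

Fix an odd prime $p$, a positive integer $N$ prime to $p$, and an embedding $\overline{\mathbf Q}\hookrightarrow\overline{\mathbf Q}_p$. A *classical point* is a newform $g$ of even weight $k\ge2$ on $\Gamma_0(M)$ for some $M\mid N$. To discard the families that come from twisting, we use the self-dual normalization
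$$\rho_g^\dagger:=\rho_g\otimes\chi^{1-k/2},\qquad t_\ell(g):=\operatorname{tr}\rho_g^\dagger(\mathrm{Frob}_\ell)=\ell^{1-k/2}a_\ell(g),$$
where $\chi$ is the cyclotomic character. Let $\mathbf T$ be the closed $\mathbf Z_p$-subalgebra of $\prod_g\overline{\mathbf Z}_p$ generated by the $t_\ell$ for $\ell\nmid Np$.

**Definition 1.2.1.** An *Iwasawa family* is a quotient $\mathbf I=\mathbf T/\mathfrak q$ which is a $\mathbf Z_p$-flat domain of Krull dimension two, and through which infinitely many classical points factor.

Such a ring is a finite extension of $\Lambda$, and its classical points are Zariski dense in $\operatorname{Spec}\mathbf I$. The self-dual twist of a Hida family of trivial tame character is an example. It is essential that $\mathbf I$ be a *quotient* of $\mathbf T$: this excludes the trivial device of rescaling a small disc in a Coleman family.

**Theorem 1.2.2.** *Let $f$ be a classical point of weight $k$ without complex multiplication. Assume that its Fourier coefficients lie in $\mathbf Q_p$ and that $v_p(a_p(f))<(k-1)/2$. Then there are uncountably many Iwasawa families which contain $f$, are smooth at $f$, and contain infinitely many non-ordinary classical points.*

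*For each of them, the Galois representation over $\operatorname{Frac}\mathbf I$ is absolutely irreducible on every open subgroup of $\mathscr G_{\mathbf Q_p}$.*

There is no hypothesis on the residual representation. The eigencurve has countably many irreducible components, so all but countably many of these families contain no Coleman family.

**Corollary 1.2.3.** *The conclusion of Theorem 1.2.2 holds for every non-CM newform on $\Gamma_0(N)$ with rational coefficients, and every prime $p\ge5$ with $p\nmid N$ and $a_p(f)\ne0$.*

Thus Ramanujan's $\Delta$ lies in Iwasawa families at the non-ordinary primes $5$, $7$ and $2411$. Likewise, a non-CM elliptic curve over $\mathbf Q$ with good ordinary reduction at $p$ lies in uncountably many Iwasawa families besides its Hida family.

When the Hecke algebra is formally smooth there is much more freedom.

**Theorem 1.2.4.** *Let $f$ be as in Theorem 1.2.2, let $\mathfrak m\subset\mathbf T$ be the maximal ideal it determines, and assume that $\mathbf T_{\mathfrak m}\simeq\mathbf Z_p[\![x,y]\!]$.*

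1. *Every finite set of closed points of $\operatorname{Spec}\mathbf T_{\mathfrak m}[1/p]$ lies in uncountably many Iwasawa families.*
2. *Every one-dimensional domain quotient of $\mathbf T_{\mathfrak m}/p$ equals $\mathbf I/p\mathbf I$ for uncountably many Iwasawa families $\mathbf I$. If this quotient is $\mathbf F_p[\![T]\!]$, then $\mathbf I\simeq\Lambda$.*

*In both cases the families may be taken to contain infinitely many non-ordinary classical points.*

The points in (1) need not be classical or $\mathbf Q_p$-rational. The smoothness hypothesis holds whenever $\overline\rho_f$ is absolutely irreducible and its deformation problem is unobstructed (Remark 3.3.1).

The closest earlier work is the infinite fern of Mazur [M] and Gouvêa–Mazur [GM]; see also Chenevier [Ch]. They use the two Coleman families through a classical point to show that classical points do not all lie on a curve. We use the same two families to force infinitely many classical points onto one curve. The passage to the limit is in the spirit of Stäckel's classical construction of transcendental functions with prescribed algebraic values.

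We should be plain about what is not proved. These results are negative ones: they rule out a classification, and they do not settle Greenberg's question on local splitting which underlies the splitting criterion of [Ca]. Our families are not canonical, and the weights we construct are very sparse. We do not assert that the weight character takes values in $\mathbf I$, so these are not Λ-adic forms in the sense of having a classical specialization at every arithmetic weight. Finally, our method needs one $\mathbf Q_p$-rational starting point.

### 1.3. Overview of the article

In §2 we recall the local geometry of $\operatorname{Spec}\mathbf T$ at a classical point. The new ingredient is Lemma 3.1.1: by an arbitrarily small deformation, a curve through one suitable classical point can be moved to pass through two. We iterate this in §3.2 to prove Theorem 1.2.2, and treat the formally smooth case in §3.3.

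### 1.4. Notation

The ring $\mathbf T$ is reduced and $\mathbf Z_p$-flat. It is a quotient of a finite product of universal pseudodeformation rings, and hence is a complete semilocal Noetherian ring. We write $\mathcal X$ for its rigid generic fiber, and identify the points of $\mathcal X$ with the closed points of $\operatorname{Spec}\mathbf T[1/p]$. A *curve* is an irreducible, reduced, one-dimensional closed subscheme of $\operatorname{Spec}\mathbf T[1/p]$. We write $\mathscr G_S$ for the Galois group of the maximal extension of $\mathbf Q$ unramified outside $Np\infty$.

## 2. The Hecke algebra and the infinite fern

The material in this section is essentially known. We record it in the form that we need, keeping track of fields of definition.

### 2.1. Coleman families

Call a classical point *admissible* if it satisfies the hypotheses of Theorem 1.2.2. Call it a *seed* if in addition $\rho_g|_{\mathscr G_{\mathbf Q_p}}$ is indecomposable.

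Let $g$ be admissible of weight $k$. The roots $\alpha,\beta$ of $X^2-a_p(g)X+p^{k-1}$ have distinct valuations, so they are distinct and lie in $\mathbf Q_p$. We order them so that $v_p(\alpha)<v_p(\beta)$. In particular $v_p(\beta)>0$.

We use the following facts about a $p$-stabilization $g_\gamma$, where $\gamma\in\{\alpha,\beta\}$.

- The eigencurve, at the tame level of $g$, is étale over weight space at $g_\gamma$ unless $g_\gamma$ lies in the image of $\theta^{k-1}$ ([C1], [Be]).
- The form $g_\gamma$ lies in that image only if $v_p(\gamma)=k-1$ and $\rho_g|_{\mathscr G_{\mathbf Q_p}}$ is split [BE].
- An overconvergent eigenform of weight $k'$ and slope less than $k'-1$ is classical [C1].

**Proposition 2.1.1.** *Let $g$ be admissible of weight $k$. Let $\gamma=\alpha$, or, if $g$ is a seed, let $\gamma$ be either root. There are a closed disc $D$ about $0$ over $\mathbf Q_p$ and a morphism $u_\gamma:D\to\mathcal X$ over $\mathbf Q_p$, with $u_\gamma(0)=g$, having the following property. If $s$ is a sufficiently large positive multiple of $2(p-1)$ which is sufficiently close to $0$ $p$-adically, then $u_\gamma(s)$ is a seed of weight $k+s$, and its $p$-th Fourier coefficient has valuation $v_p(\gamma)$.*

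*Proof.* The weight map is étale at the $\mathbf Q_p$-rational point $g_\gamma$. It therefore has a section over a disc $D$, which is a Coleman family of weight $k+s$ with coefficients in $\mathcal O(D)$. Shrinking $D$, we may assume that the slope is constant.

Twist the pseudorepresentation of this family by $\chi^{1-k/2}\langle\chi\rangle^{-s/2}$, where $\langle\chi\rangle$ is the pro-$p$ part of $\chi$. For large $s$ divisible by $2(p-1)$, the member of weight $k+s$ is classical. It is old at $p$, since its slope is less than $(k+s-2)/2$. So it comes from a classical point $g'$ with coefficients in $\mathbf Q_p$ and $v_p(a_p(g'))=v_p(\gamma)$, and the twisted pseudorepresentation specializes to that of $\rho_{g'}^\dagger$. These values of $s$ are Zariski dense in $D$, so the twisted pseudorepresentation defines a map $u_\gamma:D\to\mathcal X$.

If $v_p(\gamma)>0$, then $g'$ is non-ordinary, so its local representation is irreducible.

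If $v_p(\gamma)=0$, the family is part of a non-CM Hida family, and only finitely many of its classical members are locally split. Indeed, otherwise the local representation of the whole family would have abelian image. This would contradict the local indecomposability of non-CM ordinary forms of weight two ([Z]; cf. [GV]).

In either case the local representation of $g'$ is indecomposable for large $s$. Finally, $g'$ does not have CM, because a CM form of level prime to $p$ either is locally split or has $a_p=0$. ∎

### 2.2. Tangent spaces

**Lemma 2.2.1.** *If $g$ is a seed, then the tangent vectors $v_\alpha:=u_\alpha'(0)$ and $v_\beta:=u_\beta'(0)$ are linearly independent.*

*Proof.* This is the transversality underlying the infinite fern; cf. [Ch]. Since $\rho_g$ is absolutely irreducible, the two untwisted Coleman families define deformations $\widetilde\rho_\alpha$ and $\widetilde\rho_\beta$ of $\rho_g$ over $\mathbf Q_p[\epsilon]$. Each has Sen weights $0$ and $k-1+\epsilon$.

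The difference of the Sen weights is unaffected by twisting, and it has derivative $1$ along both $v_\alpha$ and $v_\beta$. So if these vectors are dependent they are equal, and then $\widetilde\rho_\alpha\simeq\widetilde\rho_\beta=:\widetilde\rho$.

We now use the interpolation of crystalline periods ([K]; for infinitesimal neighborhoods, [BC, Chapters 3–4]). Since $\gamma$ is a simple Frobenius eigenvalue, $D_{\rm cris}(\widetilde\rho_\gamma^\vee)$ contains a free $\mathbf Q_p[\epsilon]$-module of rank one on which Frobenius acts by a lift of $\gamma$. As $\alpha\ne\beta$, it follows that $\dim_{\mathbf Q_p}D_{\rm cris}(\widetilde\rho^\vee)=4$. Thus $\widetilde\rho$ is crystalline, and hence Hodge–Tate. But its Sen operator is not semisimple, which is a contradiction. ∎

**Proposition 2.2.2.** *The space $\mathcal X$ is smooth of dimension two at every admissible point $f$.*

*Proof.* The tangent space at $f$ embeds in $H^1(\mathscr G_S,W)$, where $W=\operatorname{ad}^0\rho_f$. As $f$ does not have CM, the Bloch–Kato Selmer group $H^1_f(\mathbf Q,W)$ vanishes by Newton–Thorne [NT]. The Greenberg–Wiles formula then gives $H^1_f(\mathbf Q,W(1))=0$.

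By purity of the local Weil–Deligne representations, $H^0(\mathbf Q_\ell,W(1))=0$ for all $\ell\mid Np$. Poitou–Tate duality now gives $H^2(\mathscr G_S,W)=0$. Since $\rho_f$ is odd, the global Euler characteristic formula gives $\dim H^1(\mathscr G_S,W)=2$.

It remains to see that the dimension at $f$ is at least two. Otherwise $f$ has a Zariski neighborhood in $\operatorname{Spec}\mathbf T[1/p]$ which is reduced of dimension at most one, and so has only finitely many singular points. By Proposition 2.1.1 this neighborhood contains infinitely many seeds. By Lemma 2.2.1 each of them has a tangent space of dimension at least two, a contradiction. ∎

In particular, $\mathcal X(\mathbf Q_p)$ is a two-dimensional $p$-adic analytic manifold near each admissible point, with local coordinates given by elements of $\mathbf T$.

## 3. Non-ordinary Λ-adic families

### 3.1. Exchanging one classical point for two

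We say that $F\in\mathbf T$ *vanishes simply* at a seed $g$ if $F(g)=0$ and $dF_g\ne0$.

The tangent to the locus $F=0$ need not point along either Coleman family through $g$. However, chords joining a classical point on one family to a classical point on the other approximate every direction. This gives the following lemma.

**Lemma 3.1.1.** *Let $F\in\mathbf T$ vanish simply at a seed $g$. Let $J\subseteq\mathbf T$ be an ideal which does not vanish at $g$, and let $n\ge1$.*

*There are sequences of seeds $g_{\alpha,j}=u_\alpha(s_j)$ and $g_{\beta,j}=u_\beta(s_j')$, with $s_j,s_j'\to0$ $p$-adically and with weights tending to infinity, such that the following holds. For every large $j$ the two seeds are distinct, and some element of $F+p^nJ$ vanishes simply at both.*

*Proof.* Choose $A\in J$ with $A(g)\ne0$. Choose $\psi\in\mathbf T$ with $\psi(g)=0$ and with $d\psi_g$ independent of $dF_g$. Put $\phi:=F/A$. Then $(\phi,\psi)$ is a system of coordinates on $\mathcal X(\mathbf Q_p)$ centered at $g$.

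By Lemma 2.2.1, the vectors $v_\alpha,v_\beta$ form a $\mathbf Q_p$-basis of the tangent space. Ratios of positive integers are dense in $\mathbf P^1(\mathbf Q_p)$. So there are positive integers $\lambda,\mu$ such that $w:=\lambda v_\alpha-\mu v_\beta$ satisfies
$$d\psi(w)\neq0,\qquad \frac{d\phi(w)}{d\psi(w)}\in p^n\mathbf Z_p.\tag{3.1.1}$$

Put $c_j:=2(p-1)p^j$, and set
$$g_{\alpha,j}:=u_\alpha(\lambda c_j),\qquad g_{\beta,j}:=u_\beta(\mu c_j).$$
These are seeds for large $j$, by Proposition 2.1.1. For any function $h$ analytic near $g$ we have
$$h(g_{\alpha,j})-h(g_{\beta,j})=c_j\,dh(w)+O(c_j^2).\tag{3.1.2}$$
Taking $h=\psi$ shows that the two seeds are distinct for large $j$, and that we may define elements of $\mathbf Q_p$ by
$$b_j:=\frac{\phi(g_{\alpha,j})-\phi(g_{\beta,j})}{\psi(g_{\alpha,j})-\psi(g_{\beta,j})},\qquad a_j:=\phi(g_{\alpha,j})-b_j\,\psi(g_{\alpha,j}).$$

By (3.1.2), $b_j\to d\phi(w)/d\psi(w)$, and therefore $a_j\to0$. Since $p^n\mathbf Z_p$ is open, (3.1.1) shows that $a_j,b_j\in p^n\mathbf Z_p$ for large $j$. Hence
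$$F':=F-A(a_j+b_j\psi)\in F+p^nJ.$$
Near $g$ we have $F'=A\cdot(\phi-a_j-b_j\psi)$. This vanishes at both seeds, and its differential at each of them is $A\cdot(d\phi-b_j\,d\psi)\neq0$. ∎

**Remark 3.1.2.** Rationality over $\mathbf Q_p$ is used in (3.1.1). Over a larger field $E$, the chords approximate only the directions in $\mathbf P^1(\mathbf Q_p)\subsetneq\mathbf P^1(E)$.

### 3.2. Construction of the families

**Proposition 3.2.1.** *Let $F_0\in\mathbf T$ vanish simply at a seed $g_0$. Fix a finite set $S_0$ of points of $\mathcal X$ with $g_0\notin S_0$, an open neighborhood $U$ of $g_0$ in $\mathcal X(\mathbf Q_p)$, an integer $m\geq1$, and a countable collection $\mathcal C$ of curves.*

*Then there are an element $F\in F_0+p^m\mathbf T$ agreeing with $F_0$ on $S_0$, and a set $\Sigma\subset U$ of seeds, such that:*

1. *$F$ vanishes on $\Sigma$;*
2. *$\Sigma$ contains infinitely many non-ordinary points;*
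3. *$\Sigma$ is contained in no member of $\mathcal C$.*

*Proof.* We construct inductively elements $F_i\in\mathbf T$, finite sets $S_i$, and seeds $g_i\in U\setminus S_i$ at which $F_i$ vanishes simply.

Given these, let $J_i\subseteq\mathbf T$ be the ideal of $S_i$; it does not vanish at $g_i$. By Lemma 3.1.1 there is an element
$$F_{i+1}\in F_i+p^{m+i}J_i\tag{3.2.1}$$
vanishing simply at two distinct seeds in $U\setminus S_i$, one on each Coleman family through $g_i$. We may take both to have weight greater than that of any seed used so far, and to avoid any given finite set. We *retain* one of them, by adjoining it to $S_i$ to form $S_{i+1}$, and we call the other $g_{i+1}$.

We make these choices in consecutive pairs of steps. Enumerate $\mathcal C$ as $C_1,C_2,\dots$, and consider the $r$-th pair.

In the first step of the pair, retain the seed on $u_\beta$, which is non-ordinary. Arrange that the other seed is not one of the finitely many singular points of $C_r$.

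In the second step, the two Coleman families through the current seed cannot both lie in $C_r$. If they did, Lemma 2.2.1 would make that seed a singular point of $C_r$. A family which does not lie in $C_r$ meets it at only finitely many points of the closed disc $D$. So we may retain a seed outside $C_r$. (If $\mathcal C$ is finite and has been exhausted, we make this choice arbitrarily.)

By (3.2.1), the $F_i$ converge $p$-adically to some $F\in F_0+p^m\mathbf T$, and $F$ agrees with $F_i$ on $S_i$ for every $i$. Let $\Sigma$ be the set of retained seeds. A seed retained at step $i$ is a zero of $F_{i+1}$ and belongs to $S_{i+1}$, so it is a zero of $F$. This proves (1), and (2) and (3) hold by our choices. ∎

*Proof of Theorem 1.2.2.* By Proposition 2.2.2, $\mathcal X$ is smooth of dimension two at $f$. The vector $v_\alpha=u_\alpha'(0)$ is nonzero, since the difference of the Sen weights has derivative $1$ along it. Choose local parameters $x,y\in\mathbf T$ at $f$ with $dy(v_\alpha)=0$. For some $r\geq1$, the map $(x,y)$ identifies an affinoid neighborhood $\mathcal U$ of $f$ with the polydisc $|x|,|y|\le|p|^r$. Put $m:=r+1$.

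As $s\to0$ we have $y(u_\alpha(s))/x(u_\alpha(s))\to0$. So Proposition 2.1.1 provides a seed $g_0\in\mathcal U(\mathbf Q_p)$, different from $f$, with $c:=y(g_0)/x(g_0)\in p^m\mathbf Z_p$. The function $F_0:=y-cx$ vanishes at $f$ and vanishes simply at $g_0$.

Let $\mathcal C$ be any countable collection of curves. Apply Proposition 3.2.1 with $S_0=\{f\}$ and $U=\mathcal U(\mathbf Q_p)$. We obtain a set $\Sigma$ and an element $F=y+p^{r+1}G$, with $G\in\mathbf T$, which vanishes on $\Sigma\cup\{f\}$.

Elements of $\mathbf T$ have supremum norm at most $1$. In the coordinates $X=x/p^r$ and $Y=y/p^r$ on $\mathcal U$, we therefore have
$$F/p^r=Y+pG,\qquad G\in\mathbf Z_p\langle X,Y\rangle.$$
By Weierstrass preparation, $\mathcal O(\mathcal U)/(F)\simeq\mathbf Q_p\langle X\rangle$. Let $\mathfrak q$ be the kernel of the map from $\mathbf T$ to this domain, and put $\mathbf I:=\mathbf T/\mathfrak q$. Then $\mathbf I$ is a $\mathbf Z_p$-flat complete local domain, and $f$ and all the points of $\Sigma$ factor through it.

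All maximal ideals of $\mathbf I[1/p]$ have height $\dim\mathbf I-1$. This height is positive because $\Sigma$ is infinite. On the other hand, the tangent space of $\mathbf I[1/p]$ at $f$ has dimension at most one, because $F\in\mathfrak q$ and $dF_f\ne0$. So $\mathbf I$ has dimension two and $\mathbf I[1/p]$ is regular at $f$.

Thus $\mathbf I$ is an Iwasawa family through $f$, smooth at $f$, with infinitely many non-ordinary classical points. Its curve does not belong to $\mathcal C$. Since $\mathcal C$ was an arbitrary countable collection, there are uncountably many such families.

It remains to prove the assertion on local irreducibility. Let $g\in\Sigma$ be non-ordinary. Its local representation $V$ is absolutely irreducible and crystalline, with distinct Hodge–Tate weights. Suppose that $V$ became reducible on an open subgroup. No open subgroup acts on $V$ by scalars, since the weights are distinct. Clifford theory then gives $V\simeq V\otimes\eta$ for a nontrivial quadratic character $\eta$. As $V$ is crystalline, $\eta$ is unramified. Comparing Frobenius traces gives $a_p(g)=0$, which is false for a seed.

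So $V$ is absolutely irreducible on every open subgroup. Reducibility of a pseudorepresentation is preserved under specialization, so the same holds at the generic point of $\mathbf I$. ∎

*Proof of Corollary 1.2.3.* By Deligne's bound, $0<|a_p(f)|\le2p^{(k-1)/2}<p^{k/2}$. Since $a_p(f)$ is an integer, it follows that $v_p(a_p(f))\le k/2-1<(k-1)/2$. ∎

### 3.3. The formally smooth case

*Proof of Theorem 1.2.4.* Write $R:=\mathbf T_{\mathfrak m}=\mathbf Z_p[\![x,y]\!]$. It is a direct factor of $\mathbf T$, so Proposition 3.2.1 applies to it. By Proposition 2.1.1, it has infinitely many seeds.

Suppose that $F_0\in R$ vanishes simply at a seed $g_0$, and that its reduction $\overline F_0$ is irreducible in $\mathbf F_p[\![x,y]\!]$. Apply Proposition 3.2.1 with $m=1$. The resulting element $F$ is congruent to $F_0$ modulo $p$. Hence it is irreducible in the factorial ring $R$, and is not divisible by $p$. So $\mathbf I:=R/(F)$ is an Iwasawa family with infinitely many non-ordinary classical points, and
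$$\mathbf I/p\mathbf I=\mathbf F_p[\![x,y]\!]/(\overline F_0).$$
As before, varying $\mathcal C$ gives uncountably many such families. It remains to choose $F_0$ in each case.

For (1), let $S_0$ be the given finite set, and choose a seed $g_0\notin S_0$. Let $P(y)\in\mathbf Z_p[y]$ be the product of the distinct minimal polynomials of the $y$-coordinates of the points of $S_0\cup\{g_0\}$. It is a separable distinguished polynomial, say of degree $d$. Define $Q(x)$ in the same way from the $x$-coordinates, and multiply it by a power of $x$ so that its degree $e$ is prime to $d$. Put
$$F_0:=P(y)+Q(x).$$
This vanishes on $S_0$, and it vanishes simply at $g_0$ because $P$ is separable. Its reduction $y^d+x^e$ is irreducible because $\gcd(d,e)=1$. Since $F$ agrees with $F_0$ on $S_0$, the family $R/(F)$ contains $S_0$.

For (2), the given quotient is $\mathbf F_p[\![x,y]\!]/(\overline H)$ for some irreducible $\overline H$. Choose a lift $H\in R$ and a seed $g_0$. As $H$ lies in the maximal ideal, $H(g_0)\in p\mathbf Z_p$. Both
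$$H-H(g_0)\qquad\text{and}\qquad H-H(g_0)+p\,(x-x(g_0))$$
lift $\overline H$ and vanish at $g_0$, and at least one of them vanishes simply there. Take that one for $F_0$. If the quotient is $\mathbf F_p[\![T]\!]$, then $\overline H$ has a nonzero linear term, and so $R/(F)\simeq\mathbf Z_p[\![T]\!]$. ∎

**Remark 3.3.1.** Suppose that $\overline\rho_f$ is absolutely irreducible and that $H^2(\mathscr G_S,\operatorname{ad}^0\overline\rho_f)=0$. Then the universal deformation ring of $\overline\rho_f^\dagger$ with determinant $\chi$ is $\mathbf Z_p[\![x,y]\!]$. It surjects onto $\mathbf T_{\mathfrak m}$, and Proposition 2.2.2 forces this surjection to be an isomorphism. So Theorem 1.2.4 applies. In this case *every* lift of $\overline\rho_f^\dagger$ to a $p$-adic field, unramified outside $Np$ and with determinant $\chi$, lies in an Iwasawa family. This includes lifts that are supercuspidal at $p$, and lifts that are not de Rham.
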